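\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\prob}{\mathbb{P}}

\begin{document}

\title{\bf Defective Colouring of Hypergraphs via Random Tolerances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the theorem of Gir\~ao, Illingworth, Scott and Wood that $O((\frac{\Delta}{d+1})^{1/r})$ colours suffice to colour an $(r+1)$-uniform hypergraph of maximum degree $\Delta$ with no vertex in more than $d$ monochromatic edges. The proof is a single induction using only independence and the union bound. It also improves the constant, removes the assumption that $\Delta$ is large, and works for list colouring.
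\end{abstract}

\section{Introduction}\label{sec:intro}

Erd\H{o}s and Lov\'asz~\cite{EL75} used their local lemma to show that $(r+1)$-uniform hypergraphs of maximum degree $\Delta$ have chromatic number $O(\Delta^{1/r})$. Fewer colours are needed if some monochromatic edges are allowed. Call a colouring of the vertices \emph{$d$-defective} if no vertex lies in more than $d$ monochromatic edges. Gir\~ao, Illingworth, Scott and Wood~\cite{GISW} determined how much this saves.

\begin{theorem}[\cite{GISW}]\label{original}
Let $r\geq 1$, $d\geq 0$ and $\Delta\geq\max\{d+1,50^{100r^4}\}$ be integers. If $G$ is an $(r+1)$-uniform hypergraph with maximum degree at most $\Delta$, then some $d$-defective colouring of $G$ uses at most $100(\frac{\Delta}{d+1})^{1/r}$ colours.
\end{theorem}

Their proof, the only one we know of in the literature, colours $G$ in rounds and applies the local lemma in each. The probability estimate for a round uses a sunflower decomposition and splits into two cases. One case relies on the Harris inequality and a Chernoff bound for negatively correlated variables, and the other on a max-cut partition and McDiarmid's inequality. We prove the following stronger statement without any of these tools.

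\begin{theorem}\label{main}
Let $r,\Delta\geq 1$ and $d\geq 0$ be integers, and let $G$ be an $(r+1)$-uniform hypergraph with maximum degree at most $\Delta$. Suppose each vertex has a list of $k$ colours, where
\[
k\geq 8\Bigl(\frac{\Delta}{d+1}\Bigr)^{1/r}.
\]
Then $G$ has a $d$-defective colouring in which each vertex gets a colour from its list.
\end{theorem}

We make three comments on this statement.
\begin{itemize}
\item Theorem~\ref{main} implies Theorem~\ref{original}. Give every vertex the same list of $k=\lceil 8(\frac{\Delta}{d+1})^{1/r}\rceil$ colours, and note that $k\leq 9(\frac{\Delta}{d+1})^{1/r}$ when $\Delta\geq d+1$. So $100$ can be replaced by $9$, and the hypothesis $\Delta\geq 50^{100r^4}$ can be dropped.

\item A list version of Theorem~\ref{original} was posed as an open problem in~\cite[\S3]{GISW}. Theorem~\ref{main} provides one.

\item The same proof allows $8$ to be replaced by $(1+\frac1r)(r+1)^{2/r}$, which tends to $1$ as $r\to\infty$; see the end of Section~\ref{sec:lemma}. Complete hypergraphs, which were used in~\cite{GISW} to show that the order of magnitude is right, rule out every constant below $1$.\footnote{Let $m\geq r$. The complete $(r+1)$-uniform hypergraph on $km+1$ vertices has maximum degree $\Delta=\binom{km}{r}$. Every $k$-colouring has $m+1$ vertices of one colour, so it is not $d$-defective when $d+1=\binom{m}{r}$. For fixed $k$ and $r$, we have $(\frac{\Delta}{d+1})^{1/r}\to k$ as $m\to\infty$.}
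\end{itemize}

\subsection{Notation}

All hypergraphs are finite. In an \emph{$(r+1)$-uniform} hypergraph $G$, each edge is a set of $r+1$ vertices, and the \emph{degree} of a vertex counts the edges containing it. For $S\subseteq V(G)$, we write $E_S$ for the set of edges of $G$ contained in $S$. We abbreviate $S\setminus\{v\}$ to $S-v$.

\subsection{Probabilistic Tools}

The proof quotes no external result, but its ideas have precedents. The induction, which bounds the effect of adding one vertex, descends from the proof of the local lemma~\cite{EL75}. In the form used here it is that of Bernshteyn's local cut lemma~\cite{Bernshteyn} and Rosenfeld's counting method~\cite{Rosenfeld}. It was applied to proper colouring of hypergraphs by Bernshteyn~\cite[\S3.3]{Bernshteyn} and by Wanless and Wood~\cite{WW}, and for $d=0$ our argument is a cruder form of theirs. To handle $d>0$ we give each vertex a uniformly random threshold. This device is familiar in other settings, such as the linear threshold model studied by Kempe, Kleinberg and Tardos~\cite{KKT}.

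The closest recent work we know of is a `local lemma for sums' of non-negative random variables, in a preprint on linear arboricity~\cite[Lemma~3.5]{LA}. The number of monochromatic edges at a vertex is such a sum. We have not compared the arguments in detail, but that lemma appears to rest on the same principle as ours and may well also imply a version of Theorem~\ref{main}. We claim no priority for the general principle.

\section{Proof}\label{sec:proof}

To see the difficulty, colour the vertices at random and insert the edges one at a time. An edge $e$ destroys $d$-defectiveness only if it is monochromatic and one of its vertices is already in exactly $d$ monochromatic edges. The first condition has probability at most $k^{-r}$, which leads to the Erd\H{o}s--Lov\'asz bound. We would like the second condition to contribute a further factor of about $\frac{1}{d+1}$, but we know little about how the number of monochromatic edges at a vertex is distributed.

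The remedy is to ask for more. We replace the common limit $d$ by a limit chosen at random from $\{0,\dots,d\}$, separately for each vertex. Whatever the colouring, a given vertex is then exactly at its limit with probability at most $\frac{1}{d+1}$.

\subsection{First Steps}

Fix $r,\Delta,d,k,G$ and the lists as in Theorem~\ref{main}. Give each vertex $u$ a uniformly random colour from its list and a uniformly random \emph{tolerance} $t(u)\in\{0,1,\dots,d\}$, making all these choices independently.

Call a set $F$ of edges \emph{good} if every vertex $u$ lies in at most $t(u)$ monochromatic edges of $F$. The empty set is good, and so is every subset of a good set. For $S\subseteq V(G)$, let
\[
p(S)\coloneqq\prob(E_S\text{ is good}).
\]
Whether $E_S$ is good depends only on the colours and tolerances of the vertices in $S$.

\begin{lemma}\label{half}
If $v\in S\subseteq V(G)$, then $p(S)\geq\frac12\,p(S-v)$.
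\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{half}]
Starting from $p(\varnothing)=1$ and adding one vertex at a time, we get $p(V(G))\geq 2^{-|V(G)|}>0$. So $E(G)$ is good for some choice of colours and tolerances. No tolerance exceeds $d$, so this colouring is $d$-defective.
\end{proof}

\subsection{Proof of Lemma~\ref{half}}\label{sec:lemma}

\begin{proof}
We use induction on $|S|$. Let $e_1,\dots,e_m$ be the edges of $E_S$ that contain $v$, so $m\leq\Delta$. If $m=0$, as happens when $|S|=1$, then $p(S)=p(S-v)$ and we are done. Otherwise let $F_i\coloneqq E_{S-v}\cup\{e_1,\dots,e_i\}$. These sets increase from $F_0=E_{S-v}$ to $F_m=E_S$, so
\begin{equation}\label{sum}
p(S-v)-p(S)=\sum_{i=1}^{m}\prob(F_{i-1}\text{ is good and }F_i\text{ is not}).
\end{equation}
Fix $i$. If $F_{i-1}$ is good and $F_i$ is not, then all of the following hold:
\begin{enumerate}
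\item[(a)] $E_{S\setminus e_i}$ is good (it is a subset of $F_{i-1}$, because $v\in e_i$);
\item[(b)] $e_i$ is monochromatic;
\item[(c)] some $u\in e_i$ lies in exactly $t(u)$ monochromatic edges of $F_{i-1}$.
\end{enumerate}
Reveal the random choices in three stages. First reveal the colours and tolerances outside $e_i$. These decide (a), which has probability $p(S\setminus e_i)$. Next reveal the colours on $e_i$. These decide (b), which has conditional probability at most $k\cdot k^{-(r+1)}=k^{-r}$. Finally reveal the tolerances on $e_i$. All colours are known by now, so (c) requires one of these $r+1$ tolerances to take a value fixed in advance. This has conditional probability at most $\frac{r+1}{d+1}$. Hence
\begin{equation}\label{term}
\prob(F_{i-1}\text{ is good and }F_i\text{ is not})\leq p(S\setminus e_i)\cdot\frac{1}{k^r}\cdot\frac{r+1}{d+1}.
\end{equation}
The set $S\setminus e_i$ is obtained from $S-v$ by deleting $r$ vertices, so $r$ applications of the induction hypothesis give $p(S\setminus e_i)\leq 2^r\,p(S-v)$. By \eqref{sum}, \eqref{term} and the assumption $k^r\geq 8^r\frac{\Delta}{d+1}$,
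\[
p(S-v)-p(S)\leq \Delta\cdot\frac{2^r}{k^r}\cdot\frac{r+1}{d+1}\,p(S-v)
\leq\frac{r+1}{4^r}\,p(S-v)\leq\frac12\,p(S-v).\qedhere
\]
\end{proof}

For the sharper constant mentioned in Section~\ref{sec:intro}, replace $\frac12$ by $\frac{r}{r+1}$ in Lemma~\ref{half}. Both \eqref{sum} and \eqref{term} are unchanged, and $2^r$ becomes $(1+\frac1r)^r$. The induction then goes through provided that
\[
\Delta\cdot\frac{(1+\frac1r)^r}{k^r}\cdot\frac{r+1}{d+1}\leq\frac{1}{r+1},
\]
which is equivalent to $k\geq(1+\frac1r)(r+1)^{2/r}(\frac{\Delta}{d+1})^{1/r}$.

\section{Open problems}

For fixed $r$, what is the best constant in Theorem~\ref{original} as $\frac{\Delta}{d+1}\to\infty$? For graphs the answer is $1$, since Lov\'asz~\cite{Lovasz66} showed that $\lfloor\frac{\Delta}{d+1}\rfloor+1$ colours suffice. For $r=2$, the bounds above place it between $1$ and $\frac92$.

Our random experiment is only shown to succeed with probability at least $2^{-|V(G)|}$. Can random tolerances be used in an equally simple polynomial-time algorithm for finding the colouring in Theorem~\ref{main}?

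\end{document}
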